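# A Short Proof of the Exponential Lower Bounds for Linear Complementarity Algorithms on Infinite Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Fearnley, Jurdziński, and Savani that Lemke's algorithm and the Cottle-Dantzig algorithm need exponentially many iterations on a family of parity, average-reward, and discounted games. The invariant that both algorithms maintain is shown to force the rule of the Chinese rings puzzle. The positions of that puzzle form a path, and both iteration counts are read off from its length. The argument holds for every way of breaking ties and for an explicit range of discount factors.

## 1 Introduction

This paper concerns parity, average-reward, and discounted games, in which two opponents move a token forever around a finite graph. Parity games reduce to average-reward games [5], and these reduce to discounted games [12], so an algorithm for discounted games solves all three.

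A discounted game can in turn be written as a linear complementarity problem (LCP) with a P-matrix [6]. This makes the classical pivoting methods available, among them Lemke's algorithm and the Cottle-Dantzig algorithm [3]. Exponential examples for pivoting on general P-matrix LCPs go back to Murty [10].

Fearnley, Jurdziński, and Savani [4] restated both algorithms in the language of games and showed that they remain exponential there. On a game $\mathcal G_n$ with $O(n)$ vertices, adapted from Björklund and Vorobyov [2], Lemke's algorithm takes $2^{n+1}-2$ iterations, and the Cottle-Dantzig algorithm with a suitable vertex order takes $2^{n+1}-1$ [4, Theorems 18 and 19]. Their proof follows each run step by step: it finds how fast every balance moves, and compares balances to identify the next pivot. Each algorithm needs three propositions and an induction of its own. The calculations are made with discount factor 1 and symmetric rewards, and the passage to true discounting and to parity games is only outlined.

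Our contribution is a simpler proof of these results, on the same games. We never determine which vertex wins a ratio test, or at what parameter value a pivot occurs. We use a static fact instead. The game consists of levels of two vertices, and if the two vertices of a level move to the same successor, then optimality dictates every choice below that level. This is the rule of the Chinese rings puzzle, whose positions are well known to form a path, the reflected Gray code [7]. One proposition therefore serves both algorithms. It includes the discount factor and involves only differences of rewards, so it applies directly to parity games.

The games, the initial strategies, and the vertex order are those of [4], where the reflected structure of the runs and the recursion $T(n)=2T(n-1)+2$ also appear. Level-by-level recurrences for values have been used for other purposes. Loff and Skomra [8], using a construction of Bezem et al. [1], give a layered game whose value has exponentially many breakpoints as one reward varies. Mei [9] tracks the difference of two values on each level to obtain a lower bound for strategy iteration. What we add is the observation that the puzzle rule can replace the analysis of the pivots.

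## 2 Preliminaries

A binary discounted game $G$ has a finite set of vertices, each owned by Max or by Min, and a discount factor $0\le\beta<1$. Every vertex has a *left* and a *right* outgoing edge, which may lead to the same vertex, and every edge has a real reward. Max tries to maximize, and Min to minimize, the sum $\sum_{t\ge0}\beta^t r_t$ of the rewards met by the token.

A *joint strategy* $\sigma$ selects one edge at every vertex. Its values are the unique solution of the equations
$$\mathrm{Val}(v)=r+\beta\,\mathrm{Val}(u),$$
where the edge selected at $v$ has reward $r$ and leads to $u$. If the other edge at $v$ has reward $r'$ and leads to $u'$, then the *balance* of $v$ is
$$\mathrm{Bal}(v)=\pm\bigl(\mathrm{Val}(v)-r'-\beta\,\mathrm{Val}(u')\bigr),$$
with sign $+$ for Max and $-$ for Min. We call $v$ *switchable* if its balance is negative.

**Theorem 1 ([11]).** *A joint strategy without switchable vertices is optimal for both players.*

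To *switch* a vertex is to select its other edge. If the vertex has balance zero, then the old values satisfy the new equations, so the switch changes no value and no balance.

Both algorithms move a parameter in one direction, and under a fixed strategy every balance is an affine function of that parameter. A vertex *blocks* if its balance is zero and would become negative if the parameter moved further. A *pivot* is the switch of a blocking vertex. When several vertices block, a degeneracy rule chooses among them. We allow any choice.

## 3 Lemke's Algorithm For Discounted Games

We recall the algorithm from [4], with the unit covering vector. It penalizes the left edges until nobody wants to use them, and then gradually withdraws the penalty.

**Definition 2 (Modified Game For Lemke's Algorithm).** *The game $G_z$ is obtained from $G$ by subtracting $z$ from the reward of every left edge of Max, and adding $z$ to the reward of every left edge of Min.*

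**Algorithm 1** Lemke($G$)

```
σ := the strategy selecting every right edge
z := the maximum of −Bal(v) over the vertices v of G
while z > 0 do
    lower z until z = 0 or some vertex blocks in G_z
    if z > 0 then switch a blocking vertex
end while
```

Under the initial strategy the penalty adds $z$ to every balance. So no vertex is switchable in $G_z$ at the start, and the loop preserves this. An *iteration* is one pivot.

## 4 The Cottle-Dantzig Algorithm For Discounted Games

This algorithm, also recalled from [4], takes an initial strategy and an order on the vertices. It grows a set $P$ of vertices that are not switchable, adding one vertex $v$ in each *major iteration*.

**Definition 3 (Modified Game For The Cottle-Dantzig Algorithm).** *A bonus $w$ at $v$ changes the reward of the edge selected at $v$ when the major iteration begins. The change is $+w$ if Max owns $v$, and $-w$ if Min does.*

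**Algorithm 2** Cottle-Dantzig($G,\sigma$)

```
P := ∅
while some vertex is switchable do
    v := the first vertex outside P
    if Bal(v) < 0 then
        place a bonus w := 0 at v
        while Bal(v) < 0 do
            raise w until Bal(v) = 0 or some vertex of P blocks
            if Bal(v) < 0 then switch a blocking vertex of P
        end while
        switch v and remove the bonus
    end if
    P := P ∪ {v}
end while
```

When the bonus is removed it lies on an unselected edge, so its removal only raises the balance of $v$. Hence no vertex of $P$ is ever switchable. As in [4, Appendix D], we count one *iteration* for each switch, and one for each major iteration that needs no switch.

## 5 Exponential Lower Bounds

We first describe the games, then the rule that constrains both algorithms, and then the two lower bounds. All proofs are in Appendix A.

**Definition 4 (The Game $\mathcal G_n$).** *Let $n\ge1$. For $1\le i\le n+1$, level $i$ consists of a Max vertex $a_i$ and a Min vertex $b_i$. There is also a sink $s=a_{n+2}=b_{n+2}$, owned by Max. The edges lead to the following vertices.*

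| vertex | right edge | left edge |
|---|---|---|
| $a_i$ | $a_{i+1}$ | $b_{i+1}$ |
| $b_i$ | $b_{i+1}$ | $a_{i+1}$ |
| $s$ | $s$ | $s$ |

*Both edges leaving a vertex $v$ have the same integer reward $r(v)$. Put $d_i=r(b_i)-r(a_i)$ and $S_i=d_1+\dots+d_i$, with $S_0=0$. We require*
$$d_i>S_{i-1}\quad(1\le i\le n+1),\qquad\qquad (1-\beta)(n+2)\,S_{n+1}<1. \tag{1}$$

The first condition holds for $r(b_i)=-r(a_i)=2^i$ and $r(s)=0$. Up to scaling this is the game of [4], with level 1 as its rightmost pair and with forced moves written as two parallel edges. The second condition says how close to 1 the discount factor should be.

Fix a joint strategy in a modified game, taking $z=0$ for the Cottle-Dantzig algorithm. We attach two numbers to level $i$. Its *digit* $k_i\in\{0,1,2\}$ is the number of its vertices that select their left edge. Its *gain* is
$$g_i=\beta\bigl(\mathrm{Val}(b_{i+1})-\mathrm{Val}(a_{i+1})\bigr)-z.$$
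The gain depends only on the parameter and on the choices above level $i$. Note that $g_{n+1}=-z$.

**Proposition 5.** *Suppose that level $i$ carries no bonus. Each of its vertices has balance $g_i$ if it selects its left edge, and $-g_i$ otherwise. Moreover, if $i\ge2$, then*
$$g_{i-1}=\beta\bigl(d_i+(1-k_i)\,g_i\bigr)-(1-\beta)z. \tag{2}$$

When $k_i=1$, the gain $g_i$ drops out of (2), so the levels below $i$ are cut off from those above. The next proposition says that their choices are then forced. Let $E_m$ be the word $20\cdots0$ of length $m$, with $E_0$ the empty word.

**Proposition 6.** *Let $0\le z\le S_{n+1}$ and $1\le j\le n+1$. Suppose that levels $1,\dots,j$ carry no bonus, and that no vertex below level $j$ is switchable. If $k_j=1$ or $g_j=0$, then $k_{j-1}\cdots k_1=E_{j-1}$.*

Accordingly, call a word $k_m\cdots k_1$ over $\{0,1,2\}$ *legal* if $k_{j-1}\cdots k_1=E_{j-1}$ whenever $k_j=1$. Call two words *adjacent* if they differ in exactly one digit, and by exactly 1. If 0, 1, and 2 are read as "off", "in transit", and "on", this is the Chinese rings puzzle: a ring can move only when the next ring is on and all later rings are off. For $m=2$ the legal words form the path
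$$00 - 01 - 02 - 12 - 22 - 21 - 20 .$$

**Proposition 7.** *Under adjacency, the legal words of length $m$ form a path with $2^{m+1}-2$ edges, whose ends are $0\cdots0$ and $E_m$.*

This is enough for the lower bounds. To make the counts exact, we observe that neither algorithm turns back along the path.

**Proposition 8.** *Consider two consecutive pivots in Lemke's algorithm, or within one major iteration of the Cottle-Dantzig algorithm. If they occur on the same level, and that level carries no bonus, then they change its digit in the same direction.*

Lemke's algorithm crosses the path for $m=n$ once.

**Theorem 9.** *On $\mathcal G_n$, Lemke's algorithm takes exactly $2^{n+1}-2$ iterations, however ties are broken.*

The Cottle-Dantzig algorithm crosses each of the shorter paths once, in the opposite direction.

**Theorem 10.** *Start the Cottle-Dantzig algorithm on $\mathcal G_n$ with right edges selected for Max and left edges for Min. Order the vertices with those of Min first, followed by $a_1,\dots,a_{n+1},s$. However ties are broken, the major iteration of $a_m$ makes exactly $2^m-1$ switches for $1\le m\le n$, and the algorithm takes exactly $2^{n+1}-1$ iterations.*

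Finally, we make the graph of $\mathcal G_n$ into a parity game on $N=2n+3$ vertices. Give $a_i$ the odd member of $\{i,i+1\}$ as its priority, give $b_i$ the even member, and give $s$ priority 0. The algorithms are applied through the standard reductions. The first [5] gives an average-reward game by replacing priority $p$ with reward $(-N)^p$. The second [12] introduces the discount factor $1-1/(4N^3W)$, where $W$ is the largest absolute reward.

**Corollary 11.** *Theorems 9 and 10 hold for these parity games and average-reward games, with this discount factor or any larger one below 1.*

## 6 Future Work

Like [4], we treat only the unit covering vector and a particular vertex order. The covering vector gives the two vertices of a level a common gain, and makes $z$ almost cancel in (2). The order ensures that all levels below the bonus lie in $P$. Our argument does not address the question, raised in [4], of how the algorithms behave when these choices are random.

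## References

1. M. Bezem, R. Nieuwenhuis, and E. Rodríguez-Carbonell. Exponential behaviour of the Butkovič–Zimmermann algorithm for solving two-sided linear systems in max-algebra. *Discrete Applied Mathematics* 156, 2008.
2. H. Björklund and S. Vorobyov. A combinatorial strongly subexponential strategy improvement algorithm for mean payoff games. *Discrete Applied Mathematics* 155:210–229, 2007.
3. R. W. Cottle, J.-S. Pang, and R. E. Stone. *The Linear Complementarity Problem*. Academic Press, 1992.
4. J. Fearnley, M. Jurdziński, and R. Savani. Linear complementarity algorithms for infinite games. arXiv:0909.5653, 2009.
5. M. Jurdziński. Deciding the winner in parity games is in UP ∩ co-UP. *Information Processing Letters* 68:119–124, 1998.
6. M. Jurdziński and R. Savani. A simple P-matrix linear complementarity problem for discounted games. In *Computability in Europe*, 2008.
7. D. E. Knuth. *The Art of Computer Programming*, Volume 4A, Section 7.2.1.1. Addison-Wesley, 2011.
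8. B. Loff and M. Skomra. Smoothed analysis of deterministic discounted and mean-payoff games. arXiv:2402.03975, 2024.
9. S. Mei. Simple strategy-iteration with Dantzig's rule is not strongly polynomial on turn-based deterministic games. arXiv:2610.27386, 2026.
10. K. G. Murty. Computational complexity of complementary pivot methods. *Mathematical Programming Study* 7:61–73, 1978.
11. L. S. Shapley. Stochastic games. *Proceedings of the National Academy of Sciences* 39:1095–1100, 1953.
12. U. Zwick and M. Paterson. The complexity of mean payoff games on graphs. *Theoretical Computer Science* 158:343–359, 1996.

## A Proofs for Section 5

### A.1 Proof of Proposition 5

*Proof.* At $a_i$ the left edge yields $g_i$ more than the right edge, and at $b_i$ it yields $g_i$ less. This gives the balances. If both vertices select their right edges, then $\mathrm{Val}(b_i)-\mathrm{Val}(a_i)=d_i+g_i+z$. Each left edge selected subtracts $g_i$ from this difference. Multiplying by $\beta$ and subtracting $z$ gives (2). □

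### A.2 Proof of Proposition 6

*Proof.* We may assume $j\ge2$. No vertex of a level $i<j$ is switchable, so $g_i>0$ forces $k_i=2$ and $g_i<0$ forces $k_i=0$. In particular, $(1-k_i)g_i=-|g_i|$ for $i<j$.

Since $(1-k_j)g_j=0$, equation (2), the inequality $\beta^j\ge1-j(1-\beta)$, and (1) give
$$\beta^{j-1}g_{j-1}\;\ge\;\beta^jd_j-(1-\beta)z\;\ge\; d_j-(1-\beta)(jd_j+z)\;>\;d_j-1\;\ge\;S_{j-1}.$$
Next, if $2\le i<j$ and $\beta^i|g_i|>S_i$, then (2) gives
$$\beta^{i-1}g_{i-1}\;\le\;\beta^id_i-\beta^i|g_i|\;<\;d_i-S_i\;=\;-S_{i-1}.$$
By downward induction, $g_{j-1}$ is positive and $g_{j-2},\dots,g_1$ are negative. Hence $k_{j-1}\cdots k_1=20\cdots0$. □

### A.3 Proof of Proposition 7

*Proof.* For $m=0$ there is a single word. For $m\ge1$, the legal words beginning with 0 form a copy of the path for $m-1$, as do those beginning with 2, and no edge joins the two copies. The only other legal word is $1E_{m-1}$, whose legal neighbours are the ends $0E_{m-1}$ and $2E_{m-1}$ of the copies. The result is a path from $00\cdots0$ to $20\cdots0$ with $2(2^m-2)+2=2^{m+1}-2$ edges. □

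### A.4 Proof of Proposition 8

*Proof.* Let the level be $i$. The choices above it are the same at both pivots, so $g_i$ is the same affine function of the parameter at both. By Proposition 5, a vertex on its right edge blocks only if $g_i$ strictly increases as the parameter moves, and a vertex on its left edge blocks only if $g_i$ strictly decreases. These cannot both hold. □

### A.5 Proof of Theorem 9

*Proof.* For the initial strategy in the unmodified game, we have $g_{n+1}=0$ and $g_{i-1}=\beta(d_i+g_i)$. The initial penalty $\max_i g_i$ therefore lies in $(0,S_{n+1}]$. The vertices $a_{n+1}$, $b_{n+1}$, and $s$ have balance $z$ in $G_z$, so they are never switched.

Thus every pivot moves the word $k_n\cdots k_1$ to an adjacent word. By Proposition 6 the word is always legal, so it walks along the path of Proposition 7. It starts at $0\cdots0$ and, by Proposition 8, never turns back. So there are finitely many pivots, after which $z$ reaches 0. At that point $g_{n+1}=0$, and Proposition 6 with $j=n+1$ shows that the word is $E_n$. The walk has therefore used each of the $2^{n+1}-2$ edges once. □

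### A.6 Proof of Theorem 10

*Proof.* Initially every digit is 1. Hence $g_{n+1}=0$, and $g_i=\beta d_{i+1}>0$ for $i\le n$ by (2). The $n+1$ Min vertices therefore enter $P$ without a switch.

Let $1\le m\le n$, and suppose inductively that levels $m$ and above have their initial choices when the major iteration of $a_m$ begins. No other vertex on those levels can reach $a_m$, so their balances do not depend on $w$ and none of them blocks. All pivots thus occur below level $m$, which maintains the inductive hypothesis. The balance of $a_m$ is $w-\beta d_{m+1}$, which is negative at the start.

Every vertex below level $m$ is in $P$. By Propositions 6 and 8, the word $k_{m-1}\cdots k_1$ stays legal and never turns back. So there are finitely many pivots, after which $w$ reaches $\beta d_{m+1}$ and $a_m$ is switched. We find the two ends of this walk by applying Proposition 6 to the unmodified game.

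- Before the major iteration we have $k_m=1$, so the word is $E_{m-1}$.
- After it we have $k_{m+1}=1$, and levels $1,\dots,m$ lie in $P$. So $k_m\cdots k_1=E_m$, and the word is $0\cdots0$.

By Proposition 7 there are $2^m-2$ pivots, and the switch of $a_m$ makes $2^m-1$ switches in all.

The vertex $a_n$ remains switchable until its own major iteration. After that the algorithm stops, because the only vertices outside $P$ are $a_{n+1}$ and $s$, which have balance 0. The number of iterations is
$$(n+1)+\sum_{m=1}^{n}(2^m-1)=2^{n+1}-1.\qquad\square$$

### A.7 Proof of Corollary 11

*Proof.* It suffices to check (1). Here $d_i=N^i+N^{i+1}$, so each $d_i$ is positive and at least twice its predecessor, which gives $d_i>S_{i-1}$. Also,
$$(n+2)S_{n+1}\le2(n+1)(n+2)W<4N^3W\le\frac1{1-\beta}.\qquad\square$$
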